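\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\bP}{\mathbb P}
\newcommand{\G}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\fS}{\mathfrak S}
\newcommand{\fd}{\mathfrak d}\newcommand{\fy}{\mathfrak y}
\newcommand{\bd}{\mathbf d}\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sqf}{sqf}\DeclareMathOperator{\Pic}{Pic}

\title[Almost all members of a family of degree one del Pezzo surfaces]{Counting points on almost all members of a family of degree one del Pezzo surfaces}
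\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix distinct integers $e_1,e_2,e_3$ and consider the del Pezzo surfaces of degree one
$$y^2=(x-e_1Q(u,v))(x-e_2Q(u,v))(x-e_3Q(u,v)).$$
Let $Q$ run over the positive-definite forms with fundamental discriminant of size at most $X$, and let $T$ lie anywhere between a large power of $X$ and $\exp(X^{o(1)})$. For $100\%$ of these forms, we show that the points of height at most $T$ with $\gcd(u,v)\le M$ obey the Manin--Peyre formula $c_QT(\log T)^4$, with the full predicted constant. Here $M=T^{o(1)}$ is any cutoff tending to infinity. In particular, the conjectured asymptotic holds as a lower bound for all rational points.

The proof combines $2$-descent, Gauss composition and the large sieve. We also give a surface with the same singularities for which the conjecture fails unless a thin set is removed.
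\end{abstract}
\maketitle

\section{Introduction}

In 1989, Franke, Manin and Tschinkel \cite{FMT} proposed a formula for the number of rational points of bounded height on a Fano variety. It has not been verified over $\Q$ for any del Pezzo surface of degree one that is smooth or has du Val singularities. In this paper we establish a statistical form of it for one such family.

Let $f(t)=(t-e_1)(t-e_2)(t-e_3)$ have distinct integer roots, and let $Q$ be a positive-definite binary quadratic form of discriminant $\Delta$. The surface
$$S_Q:\quad y^2=(x-e_1Q(u,v))(x-e_2Q(u,v))(x-e_3Q(u,v))$$
in $\bP(2,3,1,1)$ has degree one and two $D_4$ singularities. Its rational points are the integer solutions with $\gcd(x,u,v)=1$, taken up to $(x,y,u,v)\mapsto(x,-y,-u,-v)$. Following Woo \cite{Woo}, we use the anticanonical height $\max(|x|^{1/2},|y|^{1/3},Q(u,v)^{1/2})$. Let $N_Q(T)$ count the rational points of height at most $T$ with $yQ(u,v)\neq0$. The minimal desingularization has Picard rank $5$, so the prediction is as follows.

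\begin{conjecture}[Batyrev--Manin \cite{BM}, Peyre \cite{Pe}]\label{conj}
We have $N_Q(T)\sim c_QT(\log T)^4$, where $c_Q$ is Peyre's constant.
\end{conjecture}

The constant is computed in \S\ref{sec:pic}. After work of Munshi \cite{Mu} on related surfaces, Le Boudec \cite{LB1} proved that $N_Q(T)\ll T^{1+\epsilon}$. Woo \cite{Woo} considered all the surfaces $y^2=x^3+AxQ^2+BQ^3$. Under a hypothesis on $(A,B,Q)$, she found an asymptotic formula for the points with $\gcd(x,Q(u,v))=1$. These points form a thin set, and they are fewer than the predicted total by a power of $\log T$.

Among du Val surfaces, the smallest degree in which a case of the conjecture is known is two, by Baier and Browning \cite{BB}. Colpo, Derenthal and Hwang \cite{CDH} recently treated a surface of degree one and Cartier index two. There the main term is a convergent sum over the fibres of a fibration, and they record the du Val case as open.

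\medskip
We place one restriction on the points that we count.

\begin{defn}
A rational point is \textbf{$M$-integral with respect to the base point} if $\gcd(u,v)\le M$. We write $N_Q(T;M)$ for the number of such points counted by $N_Q(T)$.
\end{defn}

The integer $\gcd(u,v)$ is the largest modulus to which the point reduces to the smooth point $(1,1,0,0)$. This is a condition of codimension two. As soon as $M\to\infty$, one therefore expects it to discard only $0\%$ of the rational points.

Let $\mathcal Q(X)$ be the set of reduced positive-definite forms whose discriminant is fundamental and of absolute value at most $X$. It has $\asymp X^{3/2}$ elements.

\begin{thm}\label{thm:main}
Fix $f$. Let $X$, $T$ and $M$ tend to infinity in such a way that
$$X=T^{o(1)},\qquad M=T^{o(1)},\qquad \log T=X^{o(1)}.$$
Then all but $o(\#\mathcal Q(X))$ of the forms $Q\in\mathcal Q(X)$ satisfy
$$N_Q(T;M)=(1+o(1))\,c_Q\,T(\log T)^4.$$
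In particular, they satisfy $N_Q(T)\ge(1-o(1))\,c_Q\,T(\log T)^4$.
\end{thm}

\begin{remark}
The average is very short. For instance, $X=(\log T)^{\log\log\log T}$ is allowed. This is different in kind from work on the Hasse principle for random varieties, such as \cite{BLS,FS}, which counts points whose height is at most a fixed power of the coefficients.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not prove Conjecture \ref{conj} for any individual surface. Moreover, we do not prove that the points with $\gcd(u,v)>M$ are negligible, and we need $f$ to split over $\Q$.
\end{remark}

For the larger family of \cite{Woo}, some exceptions are unavoidable. The following example disproves \cite[Conjecture 1.1]{Woo} as it is stated there.

\begin{thm}\label{thm:counter}
The desingularization of $y^2=x^3-2x(u^2+v^2)^2+(u^2+v^2)^3$ has Picard rank $4$. Nevertheless, the surface has $\gg T(\log T)^4$ rational points of height at most $T$ with $y(u^2+v^2)\ne0$.
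\end{thm}

To prove Theorem \ref{thm:main}, we sum over the conics $x=tQ(u,v)$, as in the work of Frei, Loughran and Sofos \cite{FLS}. For $t=a/b$ in lowest terms, with $b>0$ and $f(t)\ne0$, put
$$R=R(t)=b\cdot\sqf(b^3f(t)),\qquad H(t)=R^{1/2}\max(1,|t|^{1/2},|f(t)|^{1/6}),$$
where $\sqf$ is the positive squarefree part. Only the conics with $H(t)\le T$ contribute. These form a sparse set, since $b$ can be as large as $T^2$. Our key analytic input is an upper bound with a positive level of distribution for this set. Here $\tau$ is the divisor function.

\begin{thm}\label{thm:level}
There are $\eta,C>0$ with the following property. For $Y\ge2$ and $k\le Y^\eta$, the number of $t$ with $H(t)\le Y$ such that $k$ divides $b$ or one of the integers $\sqf(a-e_ib)$ is
$$\ll_f \tau(k)^Ck^{-1}Y(\log Y)^C.$$
\end{thm}

Up to bounded factors, $H$ is the height on the line with three half points of Ellenberg, Satriano and Zureick-Brown \cite{ESZ}. For $k=1$, the order of magnitude was found by Le Boudec \cite{LB2} and by Nasserden and Xiao \cite{NX}. The underlying equation is $d_1w_1^2+d_2w_2^2+d_3w_3^2=0$, which Le Boudec regards alternately as a linear equation and as a conic. We use his dichotomy throughout. When all six variables have the same size, however, neither point of view can detect the condition $k\mid b$. This is the square-root barrier for the cubic form studied by Browning, Munshi and Wang \cite{BMW}.

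In \S\ref{sec:critical} we treat this range by Gauss composition, which turns the equation into a relation in the ray class group of an auxiliary imaginary quadratic field. The treatment of Jacobi symbols in \S\ref{sec:soluble} follows Heath-Brown \cite{HB1}, and Lemma \ref{lem:linnik} is a form of Linnik's large sieve argument.

Implied constants may depend on $f$. The letter $C$ denotes a constant that may change from line to line, $E=2\prod_{i<j}|e_i-e_j|$, and $n\sim N$ means $N\le n<2N$.

\section{Conics on the surface}\label{sec:conics}

We first describe the points on each conic. We then reduce Theorem \ref{thm:main} to statements about $t$ that do not involve $Q$. Throughout, $\Delta<-4$ is fundamental and $\chi=\chi_\Delta$ is its character.

\subsection{The parameterization}\label{sec:param}
If $x/Q(u,v)=a/b=t$, then $(x,Q(u,v))=(aj,bj)$ for an integer $j\ge1$, and $y^2=j^3b^3f(t)$. Hence $f(t)>0$ and $bj=Rz^2$ for some $z\ge1$. Normalize $y>0$. Since $R/b$ is squarefree and coprime to $b$, the points above $t$ correspond to the solutions of
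\begin{equation}\label{eq:conic}
Q(u,v)=Rz^2,\qquad z\ge1,\qquad\gcd(u,v,z)=1.
\end{equation}
Such a point has height $zH(t)$, and $\gcd(u,v)^2$ divides $b$.

For $t\in\Q_p$, put $v_p(b)=\max(0,-v_p(t))$. Let $R\in f(t)\Q_p^{\times2}$ have valuation $v_p(b)$ if this is positive, and valuation $0$ or $1$ otherwise. Put $H_p=|R|_p^{-1/2}$ and $H_\infty=\max(1,|t|^{1/2},|f(t)|^{1/6})$, and define the measures
$$d\nu_v=\frac{|dt|_v}{|f(t)|_v^{1/2}H_v(t)},\qquad \nu=\nu_\infty\times\prod_p(1-1/p)^4\nu_p .$$
For $p\nmid E$ we have $\nu_p(\Q_p)=1+4/p$ and $\nu_p(p\mid R)=4/p$.

We impose the condition $\gcd(u,v)\mid m$, where $m=0$ means no condition. Let $\kappa_p=1$ if $p\mid\Delta$, and $\kappa_p=1+1/p$ otherwise. Define $g_\infty=\one_{f(t)>0}$ and
$$g_p(t)=\kappa_p^{-1}\int_{\substack{Q(u,v)=R\\ \max(|u|_p,|v|_p)\ge|m|_p}}\frac{|du/(\partial Q/\partial v)|_p}{\max(1,|u|_p,|v|_p)}.$$
Over $\Z_p$, the form $Q$ is a unit times the norm form of the maximal order. Each ideal that contains a generator on the conic contributes $1-\chi(p)/p$ to the measure in the numerator if $p\nmid\Delta$, and $2$ if $p\mid\Delta$. It follows that $g_p\le v_p(R)+1$ for $p\nmid\Delta$, that $g_p\le2$ for $p\mid\Delta$, and that
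\begin{equation}\label{eq:g}
g_p=\begin{cases}1,&p\nmid\Delta R,\\ (1+\chi(p))\frac p{p+1},&p\nmid\Delta,\ p\mid R,\text{ and either }p\nmid m\text{ or }p^2\nmid R,\\ 2\cdot\one(\text{the conic is soluble over }\Q_p),&p\mid\Delta,\ p\nmid R.\end{cases}
\end{equation}
Finally, with the primes taken in increasing order, set
$$\kappa_Q=\frac{2\pi}{\sqrt{|\Delta|}}\prod_p(1-1/p)\kappa_p,\qquad \fS_{Q,m}=\int g_\infty\, d\nu_\infty\prod_p(1-1/p)^4\int g_p\,d\nu_p .$$

\begin{lemma}\label{lem:fibre}
If $f(t)>0$ and $Z\ge1$, the number of solutions of \eqref{eq:conic} with $z\le Z$ and $\gcd(u,v)\mid m$ is $\frac12\kappa_QZ\prod_vg_v(t)+O(|\Delta|^C\tau(R)^CZ^{2/3})$.
\end{lemma}

We are thus led to the averages
$$\av F=(\log T)^{-4}\sum_{H(t)\le T}\frac{F(t)}{H(t)} .$$
The next result is proved in \S\ref{sec:dist}.

\begin{prop}\label{prop:equi}
For small $\epsilon>0$ there are $\theta>0$, $V=\frac1{48}+O(\epsilon)$ and sets $\G=\G_{\epsilon,T}\subset\{t:T^\epsilon\le H(t)\le T^{1-\epsilon}\}$ with the following properties.
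\begin{enumerate}
\item[(a)] $\av1\ll1$, and $\av{\one_{t\notin\G}}\ll\epsilon+o(1)$ as $T\to\infty$.
\item[(b)] For each $Z\ge2$ there is a set $\mathcal W$ with $\av{\one_{\mathcal W}}\ll\log Z/\log T$ such that $\av{\one_{t\notin\mathcal W}\one_{k\mid b}}\ll\tau(k)^2/k$ for all $k\le Z$.
\item[(c)] $\av{\one_\G\one_{k\mid R}}\ll_\epsilon k^{-\theta}(\log T)^C$ for all $k$.
\item[(d)] Let $\Sigma$ consist of $\infty$ and the primes dividing an integer $q\le T^\theta$, where $E\mid q$. Let $|\phi|\le1$, and suppose that $\phi(t)$ depends only on the valuations of $b$ and the square classes of the $t-e_i$ at the places of $\Sigma$. Then $\av{\one_\G\phi}=V\int\phi\,d\nu+O_\epsilon(T^{-\theta})$.
\end{enumerate}
\end{prop}

Let $\sigma(t)$ be the number of $\lambda\ge1$ with $\lambda^2\mid b$. Given $M_0$, let $\mathcal B$ be the set of $t$ that lie outside $\G$ or have such a $\lambda$ in $(M_0,M]$.

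\begin{lemma}\label{lem:moments}
For each $j$ we have $\av{\tau(R)^j}\ll_j(\log T)^{O_j(1)}$. The $t$ for which $k\mid R$ and all prime factors of $k$ are at most $H(t)^{\eta/2}$ contribute $O(k^{-\eta/5}(\log T)^C)$ to $\av1$. Moreover $\av{\sigma\one_{\mathcal B}}\ll\epsilon^{1/2}+M_0^{-1/4}+o(1)$ if $M=T^{o(1)}$.
\end{lemma}

\begin{lemma}\label{lem:linnik}
Let $0<c<1$, and let $L$ be large with $(\log Y)^{1/c}\le L\le Y^2$. Call an odd squarefree $k$ \emph{exceptional} if $|\sum_{\ell\sim L}(\frac\ell k)|>L^{1-c}$, where $\ell$ runs over primes. Then there are $O(Y^{12c})$ exceptional $k\le Y$.
\end{lemma}

\subsection{Reducing Theorem \ref{thm:main} to Theorem \ref{thm:level} and Proposition \ref{prop:equi}}

Fix a large $A$. Call $\Delta\in[-X,-X/A]$ \emph{typical} if the following hold:
\begin{itemize}
\item $\Delta$ has a prime factor $\ell\in(X^{1/A},X^{1/2}]$;
\item $L(1,\chi)\ge1/A$ and $\sum_{p\mid\Delta}p^{-1/2}\le A$;
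\item $\sum_{z\le Z}(1*\chi)(z)\le AZ$ for every $Z$.
\end{itemize}
The proportion of discriminants that are not typical tends to $0$ as $A\to\infty$. For the first condition this follows from the sieve, and for the second from \cite{GS} and Markov's inequality. For the third, it suffices that the mean square of $\sum_{k\sim K}\chi(k)/k$ over $\Delta$ be $O(K^{-1/4})$. This follows from the P\'olya--Vinogradov inequality in $\Delta$ when $K\le X^{1/10}$, from the quadratic large sieve \cite{HB2} when $X^{1/10}<K\le X^2$, and from periodicity when $K>X^2$.

The class numbers satisfy $\sum_{|\Delta|\le X}h(\Delta)^2\ll X^2$. By Cauchy--Schwarz, a small proportion of the discriminants therefore carries a small proportion of $\mathcal Q(X)$. We may thus assume that $\Delta$ is typical, and we write $\Delta=\Delta'\ell$. By Proposition \ref{prop:peyre},
\begin{equation}\label{eq:c}
c_Q\sim\tfrac1{48}\kappa_Q\fS_{Q,0},\qquad\kappa_Q\asymp_AX^{-1/2},\qquad\fS_{Q,0}\gg_A1 .
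\end{equation}
Now fix $\epsilon$ and $M_0\ge E$, and put $m=M_0!$. Recall that every fixed power of $\log T$ is $X^{o(1)}$.

\emph{Step 1: the points above $\mathcal B$.} Taken together, the reduced forms of discriminant $\Delta$ give at most $2\prod_{p\mid n}(1+\chi(p))$ primitive representations of $n$. Apply this to $n=Rz^2/\lambda^2$, where $\lambda=\gcd(u,v)$. Since $R\le H(t)^2$ has $O(1)$ prime factors above $H(t)^{\eta/2}$, the total number of points above $t$ on all these surfaces is
$$\ll_A\frac T{H(t)}\sum_{\lambda^2\mid b}\ \prod_{\substack{p\mid R/\lambda^2\\2<p\le H(t)^{\eta/2}}}\Big(1+\Big(\frac{\Delta'\ell}p\Big)\Big).$$
This expression is nonnegative. We may therefore sum it over all primes $\ell\sim L$ and all integers $0<-\Delta'\le X/L$, and then over dyadic $L\in[X^{1/A},X^{1/2}]$. Expand the product as a sum over $k\mid R$.

The term $k=1$ gives $O_A(X)$. Each $1<k\le X^{1/4}$ gives $O(X^{3/4})$, by periodicity in $\Delta'$. A larger $k$ gives $O(XL^{-c})$ for each $L$, unless it is exceptional. We take $c=\eta/240$. Lemmas \ref{lem:moments} and \ref{lem:linnik} and Cauchy--Schwarz then show that the exceptional $k>X^{1/4}$ have total weight
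$$\ll(\log T)^C\sum_{k\text{ exceptional}}k^{-\eta/10}\ll X^{-\eta/100}.$$
Hence the mean number of points above $\mathcal B$, over the forms in $\mathcal Q(X)$ with typical discriminant, is
\begin{equation}\label{eq:bad}
\ll_AX^{-1/2}T(\log T)^4\big(\epsilon^{1/2}+M_0^{-1/4}+o(1)\big).
\end{equation}
For large $M$, this bounds the mean difference between $N_Q(T;M)$ and the number $N'$ of points above $\G$ with height at most $T$ and $\gcd(u,v)\mid m$.

\emph{Step 2: opening the weight.} Lemma \ref{lem:fibre} gives
$$N'=\kappa_QT(\log T)^4\av{\one_\G\cdot\tfrac12\textstyle\prod_vg_v}+O(T^{1-\epsilon/4}).$$
The $t\in\G$ with $\ell\mid R$ contribute $o(1)$ to the average, by Proposition \ref{prop:equi}(c) and Lemma \ref{lem:moments}. For the other $t$, Hilbert reciprocity shows that $g_\ell=2$ whenever all the other factors are nonzero. By \eqref{eq:g}, we may replace $\frac12\prod_vg_v$ by
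\begin{equation}\label{eq:open}
g_\infty\prod_{p\mid m\Delta'}g_p\sum_{\substack{kk_1\mid R\\(kk_1,m\Delta')=1}}\mu^2(kk_1)\chi(k)\mu(k_1)\,k\prod_{p\mid kk_1}\frac1{p+1}.
\end{equation}
The factor in front is $O(X^{o(1)})$. Put $K=T^{\theta/4}$. The terms with $k_1>K$ are $O(X^{o(1)}\tau(R)^2/K)$ in total, and so are negligible.

\emph{Step 3: large $k$.} The terms with $k>K\ge k_1$ contribute $\mathcal E=\sum_{K<k\le T^2}a_k(\frac\ell k)$, where $k$ is odd and squarefree. The coefficients $a_k$ depend only on $\Delta'$ and on the classes of $Q$ over $\Z_p$ for $p\mid m\Delta'$. For given $\Delta'$, these classes take $X^{o(1)}$ values. Lemma \ref{lem:moments} and Proposition \ref{prop:equi}(c) give $\sum|a_k|\le X^{o(1)}$ and $\max|a_k|\ll K^{-\theta/3}$.

Given $k$, the integer $k'$ is determined by $\sqf(kk')$. Lemma \ref{lem:linnik} with $Y=T^4$ therefore yields
$$\sum_{\ell\sim L}|\mathcal E|^2\ll X^{o(1)}\big(L^{1-c}+LT^{48c}K^{-\theta/3}\big).$$
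Choose $c=\theta^2/1000$, and sum over $\Delta'$, the local classes and $L$. The total is $O(X^{1-c/(2A)})$. So outside a set of $o(X)$ discriminants, we have $\mathcal E=o(1)$ for every $Q$.

\emph{Step 4: small $k$.} Apply Proposition \ref{prop:equi}(d) to each term with $k,k_1\le K$. The total error is $O(T^{-\theta/2})$. The condition $kk_1\mid R$ has relative $\nu$-measure $\prod_{p\mid kk_1}4/(p+4)$. The resulting sum over $k$ has Dirichlet series $L(s+1,\chi)^4$, times a series that converges absolutely for $\Re s>-1/2$. Since $X=T^{o(1)}$, both sums can be completed with error $o(1)$.

The completed sum is $V\fS_{Q,m}$, except for its factor at $\ell$. That factor and the true one are both $1+O(\ell^{-1/2})$, by \eqref{eq:local}. We obtain
$$N'=\kappa_QT(\log T)^4\big((1+o(1))V\fS_{Q,m}+o(1)\big).$$
Combine this with \eqref{eq:c}, with Proposition \ref{prop:peyre}, and with Markov's inequality applied to \eqref{eq:bad}. Letting $\epsilon\to0$ and $M_0\to\infty$, and then $A\to\infty$, proves Theorem \ref{thm:main}.\qed

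\subsection{Proofs of the lemmas from \S\ref{sec:param}}

\begin{proof}[Proof of Lemma \ref{lem:fibre}]
The solutions correspond two-to-one to ideals $\mathfrak a$ of norm $Rz^2$ in the class of $Q$, subject to local conditions. Detect the class with class group characters $\xi$. The series $\sum\xi(\mathfrak a)z^{-s}$ is an Euler product, whose factors at $p\nmid R\Delta$ are those of $L(s,\xi^2)/\zeta(2s)$. It is therefore $L(s,\xi^2)$ times a series whose absolute sum at $s=2/3$ is $O(\tau(R\Delta)^C)$. By counting lattice points, the partial sums of $L(s,\xi^2)$ are linear in $Z$ up to $O(|\Delta|^CZ^{1/2})$.

This gives the formula with some leading constant. Letting $Z\to\infty$ identifies that constant with Peyre's constant for the conic \cite{Pe}, which is half the product of the regularized local densities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Every $n$ has a divisor $k\le n^{\eta/4}$ with $\tau(n)\ll\tau(k)^C$; see \cite{La}. Together with H\"older's inequality and Theorem \ref{thm:level}, this gives the first claim.

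In the second claim $k\le H(t)^2$. So $k$ has a divisor $k'$ with $k^{\eta/4}\ll k'\le H(t)^\eta$ that divides $b$ or some $\sqf(a-e_ib)$. Apply Theorem \ref{thm:level} to $k'$.

For the last claim, choose $\lambda\le H(t)^{\eta/2}$ with $\lambda^2\mid b$ and $\sigma\ll\tau(\lambda)^C$. Let $B$ be a large constant. By Theorem \ref{thm:level}, the $\lambda>(\log T)^B$ contribute $o(1)$ to $\av{\sigma^2}$. For the others $\sigma=(\log T)^{o(1)}$. Proposition \ref{prop:equi}(b), with $Z=(\log T)^{2B}$, bounds their contribution by $o(1)+O(\sum\tau(\lambda)^C\lambda^{-2})$. Thus $\av{\sigma^2}\ll1$. Since $M^2\le H(t)^\eta$ on $\G$, the same two estimates give $\av{\one_{\mathcal B}}\ll\epsilon+M_0^{-1/2}+o(1)$. Now use Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linnik}]
Let $j$ be minimal with $L^j\ge Y^2$. Then $L^j\le Y^4$ and $2j\le L^c$. By the multiplicative large sieve \cite[Theorem 7.13]{IK}, the $2j$th powers of the sums add up to $O((2L)^jj!L^j)$. The number of exceptional $k$ is therefore $\ll(2j)^jL^{2cj}\le Y^{12c}$.
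\end{proof}

\section{The distribution of the parameters}\label{sec:dist}

In this section we prove Theorem \ref{thm:level} and Proposition \ref{prop:equi}. The form $Q$ plays no part.

\subsection{Notation and two parameterizations}
Put $c_1=e_2-e_3$, and so on cyclically. The integers $c_i(a-e_ib)$ have sum zero and bounded greatest common divisor. Dividing it out gives pairwise coprime integers
$$n_i=d_iw_i^2,\qquad n_1+n_2+n_3=0,$$
with $d_i$ squarefree and $w_i\ge1$. Write $d=|d_1d_2d_3|$, $w=w_1w_2w_3$, $\|n\|=\max|n_i|$ and $\iota=\min|n_i|/\|n\|$. Up to factors from a fixed finite set, $b$ equals $\sum e_in_i$ and $R$ equals $bd$. Also $\gcd(b,n_i)\ll1$, and
\begin{equation}\label{eq:sizes}
H(t)\asymp(d\|n\|)^{1/2},\qquad dw^2\asymp\iota\|n\|^3,\qquad d^2w\asymp\iota^{1/2}H(t)^3.
\end{equation}

We use two standard facts about a plane lattice $\Lambda$ whose shortest vector has length $\lambda$. First, a convex set of area $V_0$ containing the origin contains $O(V_0/\det\Lambda+1)$ primitive vectors. Second, let $\mathcal R$ be a semialgebraic set of bounded complexity inside the disc of radius $\varrho\gg\lambda$. By M\"obius inversion, the number of primitive vectors in $\mathcal R$ with a given image in $\bP^1(\Z/q)$ is, uniformly in $q$,
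\begin{equation}\label{eq:lattice}
\frac{\operatorname{vol}\mathcal R}{\zeta(2)\det\Lambda\cdot\#\bP^1(\Z/q)}+O\Big(\frac\varrho\lambda\log\Big(2+\frac\varrho\lambda\Big)\Big).
\end{equation}

Fix $\bw$. Then $n$ lies in a lattice $\Lambda_\bw$ of index $w^2$. In dyadic ranges of $H(t)\sim Y$ and $\iota$, it lies in one of three convex sets of area $\ll\iota\|n\|^2\asymp\iota^{1/2}Yw$. The number of such $t$ with $k\mid b$, or with $k\mid d_i$, is therefore
\begin{equation}\label{eq:L}
\ll\iota^{1/2}Y/(wk)+1.
\end{equation}

Now fix $\pm\bd$ instead. Each $t$ corresponds to four rational points of the conic $\mathcal X_\bd:\sum d_iw_i^2=0$. For odd $p\mid d_1$ put $\psi_p=(\frac{-d_2d_3}p)$, and similarly for the other indices. Let $\rho(\bd)=\prod_{2<p\mid d}(1+\psi_p)$ if $\mathcal X_\bd$ is soluble, and $\rho(\bd)=0$ otherwise.

Choosing a linear factor of the form modulo each odd $p\mid d$ places every primitive zero in exactly one of $\rho(\bd)$ lattices. The index of each lattice is the odd part of $d$. After division by this index, the form becomes an integral isotropic form of bounded determinant, and there are finitely many classes of these. Hence the zeros in each lattice are parameterized by a quadratic map $\Phi(\bx)$, with $\pm\bx\in\Z^2$ primitive, having the following properties.
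\begin{itemize}
\item The common factor of $\Phi(\bx)$ in the lattice is bounded, and it is periodic to a bounded modulus.
\item Primitivity in $\Z^3$ amounts to a condition to a bounded modulus, together with the removal of one point of $\bP^1(\Z/p)$ for each large $p\mid d$.
\item The map $(\sqrt{|d_i|}\,\Phi_i)_i$ is a fixed real parameterization, composed with a linear substitution. The determinant of this substitution is $d^{1/2}$ times one of finitely many constants.
\end{itemize}
By the last property, $(d\max|d_i|\Phi_i(\bx)^2)^{1/2}\asymp|\bx|^2$ for a Euclidean norm in which $\Z^2$ has covolume $\asymp d$. It also shows that the quartic $\sum e_id_i\Phi_i^2$ has discriminant $d^6$ times one of finitely many nonzero constants. So the condition $k\mid b$ confines $\bx$ to $O(\tau(k)^2)$ lattices of index $\gg k$. Thus the number of $t$ with given $\bd$, $H(t)\le Y$ and $k\mid b$ is
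\begin{equation}\label{eq:C}
\ll\rho(\bd)\tau(k)^2\big(Y/(dk)+1\big).
\end{equation}

\subsection{Reduction of Theorem \ref{thm:level} to a critical range}
Let $\mathcal N$ count the $t$ with $|d_i|\sim D_i$ and $w_i\sim W_i$ for which $k$ divides a prescribed one of $b,d_1,d_2,d_3$. Put $D=\prod D_i$, $W=\prod W_i$, $N=\max D_iW_i^2$ and $Y=(DN)^{1/2}$. After renaming $\eta$, it suffices to prove that
\begin{equation}\label{eq:box}
\mathcal N\ll\tau(k)^Ck^{-1}Y(\log2Y)^C\qquad(k\le Y^{\eta}).
\end{equation}
We fix small constants $\vartheta,\delta,\eta$, each much smaller than the one before.

If $W\le Y^{1-\eta}$, use \eqref{eq:L}. If $D\le Y^{1-\eta}$, use \eqref{eq:C}. Otherwise \eqref{eq:sizes} shows that $D$, $W$ and each $D_iW_i^2$ are $Y^{1+O(\eta)}$.

In this case suppose that $W_3$ is the smallest $W_i$, and fix $d_1,d_2,w_3$. The primitive vector $(w_1,w_2)$ lies in $O(\tau(w_3))$ lattices of index $w_3^2$, and in a sector of area $O(W_1W_2D_3W_3^2/N)$. The condition modulo $k$ either restricts $d_1$ or $d_2$, or replaces each lattice by $O(\tau(k))$ sublattices of index $\gg k$. Hence
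$$\mathcal N\ll\tau(k)\Big(\frac{DW}{Nk}+D_1D_2W_3\Big)\log2Y .$$
Here $DW/N\le Y$ and $D_1D_2W_3=Y^{1+O(\eta)}W_3^2/(W_1W_2)$. This proves \eqref{eq:box} unless $W_1W_2\le W_3^2Y^\delta$. We are left with the range
\begin{equation}\label{eq:crit}
D_i,W_i=P^{1+O(\delta)}\quad(i=1,2,3),\qquad P=Y^{1/3}.
\end{equation}

\subsection{The critical range}\label{sec:critical}
Renumber and change signs so that the equation reads
$$d_2w_2^2-d_3w_3^2=d_1w_1^2,\qquad d_2,d_3>0,$$
and so that the condition is $k\mid b$ or $k\mid d_2$. By \eqref{eq:C}, each $\bd$ gives $O(P^{O(\delta)})$ solutions. In this subsection the letters $x,y,z_i$ denote new variables.

\emph{An auxiliary vector.} To a solution we attach the lattice $\Lambda=\{z\in\Z^2:d_1\mid w_3z_2-w_2z_3\}$, and on it the integral quadratic form
$$r=r(z)=(d_3z_3^2-d_2z_2^2)/d_1$$
of discriminant $4d_2d_3$. Put $U=D_1(D_2D_3)^{1/2}P^\vartheta$. For each sign of $d_1$, choose $Z_i\asymp(U/D_i)^{1/2}$ such that $r$ is positive and $\asymp U/D_1$ whenever $z_i\sim Z_i$. Call a primitive vector of $\Lambda$ in this box \emph{good} if $r$ is squarefree and its odd part $r'$ is coprime to $kdw_1$. We claim that
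\begin{equation}\label{eq:pairs}
\mathcal N\ll P^{-\vartheta}(\log P)\,\#\{\text{pairs of a solution and a good vector}\}+P^{3-\vartheta/20}.
\end{equation}

Suppose first that $\Lambda$ has a nonzero vector $z$ with $|z|\le P^{1/2-\vartheta/10}$. Then $d_1$ divides the nonzero integer $d_3z_3^2-d_2z_2^2$. Such solutions number $O(P^{3-\vartheta/5+O(\delta)})$.

For the other solutions we count good vectors with \eqref{eq:lattice}. The form $r$ has content $1$ or $2$, so the local conditions have density $\gg1/\log P$. Detect coprimality by M\"obius inversion. At the remaining odd primes, detect squarefreeness by $\sum_{j^2\mid r}\mu(j)$. The terms $j\le P^{\vartheta/10}$ give a main term $\gg P^\vartheta/\log P$ and an error $O(P^{7\vartheta/10+O(\delta)})$.

In the other terms $j$ is coprime to $z_3$, so $z_2,z_3,d_2$ determine $d_3$ modulo $j^2$. Summed over all solutions, these terms contribute $O(P^{3+9\vartheta/10+O(\delta)})$. This proves \eqref{eq:pairs}.

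\emph{Composition.} Given a pair, define integers $x,y$ by
$$d_1x=d_2w_2z_2-d_3w_3z_3,\qquad d_1y=w_3z_2-w_2z_3 .$$
Direct expansion gives
\begin{equation}\label{eq:comp}
x^2+rw_1^2=d_2d_3y^2,\qquad xz_2+d_3yz_3=-rw_2,\qquad xz_3+d_2yz_2=-rw_3 .
\end{equation}
Since $z$ is good, $r'$ is coprime to $xyz_2z_3$. Also $\gcd(x,y)\mid2$ and $\gcd(z_2,z_3)\mid2$.

Let $\gamma=x+w_1\sqrt{-r}$ in the field $K=\Q(\sqrt{-r})$. The largest rational integer $c$ dividing $\gamma$ divides $2x$ and $y$, so $c\mid4$. Therefore
$$(\gamma)=c\,\fd_2\fd_3\fy^2,\qquad \mathrm N\fd_i=d_i,\qquad \mathrm N\fy=|y|/c\ll Y_0:=D_1^{-1}(UN/D_2D_3)^{1/2},$$
with primitive ideals $\fd_2,\fd_3,\fy$. By \eqref{eq:comp}, the tuple $(r,c,\fd_2,\fd_3,\fy,z_2,z_3)$ determines the pair up to $O(1)$ choices. Note that
$$r=P^{1+O(\vartheta)},\qquad Y_0,Z_2,Z_3=P^{1/2+O(\vartheta)}.$$

Let $G$ be the ray class group of $K$ modulo the ideal whose square is $(r')$. Its order is $h\varphi(r')/2$, where $h$ is the class number. The second identity in \eqref{eq:comp} says that $\gamma z_2\equiv-d_3yz_3$ modulo this ideal. Hence
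\begin{equation}\label{eq:G}
(\fd_2z_2)\cdot(\fy\,\bar\fy^{-1}\bar\fd_3^{-1})\cdot z_3^{-1}=1\quad\text{in }G .
\end{equation}

If $k\mid b$, then \eqref{eq:comp} shows that a binary quadratic form in $z$ vanishes modulo a divisor of $k$ of size $\gg k$. Its coefficients are polynomials in $x,y,d_2,d_3$. Its discriminant is a fixed multiple of $d_2d_3r^2w_1^4$, whose common factor with $k$ is bounded. So for given residues of $\pm x,|y|,d_2,d_3$, only $O(k\tau(k))$ residues of $z$ modulo $k$ occur.

Fix $r$, $c$, and the parts of the three ideals at the primes dividing $2k$. Fix also a set of residues that occurs, for $d_2,d_3,|y|,z_2,z_3$ modulo $k$ and for $\pm\gamma$ modulo $2k$. For each $r$ there are $P^{O(\vartheta)}$ choices. Detect the residue of $\pm\gamma$ with characters modulo $2k$, each extended to a unitary character of the ideals prime to $2k$. The effect is to attach bounded coefficients to $\fd_2$, $\fd_3$ and $\fy$ separately. Then detect \eqref{eq:G} with the characters of $G$.

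\emph{Class group characters.} These replace \eqref{eq:G} by $2/\varphi(r')$ times the condition that $\fd_2\fd_3\fy^2$ be principal. An ideal class contains $O(B/\sqrt r+1)$ primitive ideals of norm at most $B$, and we apply this to $\fd_3$. On summing over $r$ and the residues, in either of the cases $k\mid b$ and $k\mid d_2$, we obtain
$$\ll\sum_{r\asymp U/D_1}\frac{(\log P)^C}r\cdot D_2Y_0\frac{D_3}{\sqrt r}\cdot Z_2Z_3\frac{\tau(k)}k\ll P^\vartheta\,\frac{\tau(k)}k\,Y(\log P)^C .$$
This is what \eqref{eq:box} and \eqref{eq:pairs} require.

\emph{The other characters.} Each of these restricts to a nonprincipal Dirichlet character modulo $r'$. By Burgess's bound \cite[Theorem 12.6]{IK}, the sum over $z_3$ in its progression is
$$\ll Z_3^{1/2}r^{3/16+o(1)}=P^{7/16+O(\vartheta)}.$$
Let $E_1$ count the pairs of tuples $(\fd_2,z_2)$ for which the first bracket in \eqref{eq:G} takes the same value. Define $E_2$ likewise for the tuples $(\fy,\fd_3)$ and the second bracket. By Cauchy--Schwarz, the contribution for each $r$ is at most $P^{7/16+O(\vartheta)}(E_1E_2)^{1/2}$. We show that
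\begin{equation}\label{eq:energy}
E_1,E_2\ll P^{3/2+O(\vartheta)} .
\end{equation}

For $E_2$, taking norms gives $d_3\equiv d_3'\pmod{r'}$. This leaves $P^{1+O(\vartheta)}$ pairs $(\fd_3,\fd_3')$. Given these and $\fy$, the square of the class of $\fy'$ is determined. By genus theory there are then $P^{O(\vartheta)}$ choices for $\fy'$.

For $E_1$, the equality $\fd_2z_2=\fd_2'z_2'$ in $G$ gives integers $\alpha,\beta,j$ with
$$\fd_2\bar\fd_2'=\Big(\frac{\alpha+\beta\sqrt{-r}}2\Big),\qquad \alpha z_2-2d_2'z_2'=r'j,\qquad\beta,j\ll P^{1/2+O(\vartheta)}.$$
If $\beta=j=0$, choose $\alpha$ and $z_2$. There are $P^{3/2+O(\vartheta)}$ ways to do so, and everything else then has $P^{o(1)}$ values.

Otherwise choose $\beta,j,z_2$. Since $d_2'\mid\alpha^2+r\beta^2$, the integer $d_2'$ divides the positive integer $r'^2j^2+r\beta^2z_2^2$, and so it has $P^{o(1)}$ values. Next, $2d_2'z_2'\equiv-r'j\pmod{z_2}$ leaves $O(\gcd(j,z_2))$ values of $z_2'$. This determines $\alpha$, and hence the ideals up to $P^{o(1)}$ choices. Summing over $\beta,j,z_2$ proves \eqref{eq:energy}.

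These characters therefore contribute $P^{3-1/16+O(\vartheta)}$ in all. This completes the proof of \eqref{eq:box}, and so of Theorem \ref{thm:level}.\qed

\subsection{Summing over soluble conics}\label{sec:soluble}
Let $\Sigma$ and $q$ be as in Proposition \ref{prop:equi}(d), and let $\mathcal H_v$ be the quotient of $(\Q_v^\times/\Q_v^{\times2})^3$ by the diagonal. Let $\Psi$ be a function on $\prod_{v\in\Sigma}\mathcal H_v$ with $|\Psi|\le1$, supported on the classes whose conic is soluble at every $v\in\Sigma$. Take either $\gamma_p=1/p$ for all $p$, or $\gamma_p=1/(p+1)$ for all $p$. We consider
\begin{equation}\label{eq:sol}
\sum_{|d_i|\in I_i}\mu^2(d)\Psi(\bd)\prod_{p\mid d,\ p\nmid q}(1+\psi_p)\gamma_p,
\end{equation}
where the $I_i\subset[1,T]$ are intervals.

\begin{lemma}\label{lem:sol}
Let $\cL\ge q$. The sum \eqref{eq:sol} is twice the same sum with all the $\psi_p$ deleted, up to an error
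$$\ll q^C\cL^{-1/32}(\log T)^C+q^C(\log T)^2(\log\cL)^4.$$
The second term may be omitted if every $I_i$ lies above $q\cL^{40}$.
\end{lemma}

\begin{proof}
Expand the product. This writes the part of $|d_i|$ prime to $q$ as $l_im_i$, with summand $\prod_{p\mid l_1l_2l_3}\psi_p$. Fix the signs and the $q$-parts of the $d_i$, and fix all six variables modulo $8q$. By quadratic reciprocity, the summand becomes a constant times $\prod_{i\ne j}(\frac{m_j}{l_i})$.

A bilinear form in Jacobi symbols with bounded coefficients saves the $1/32$ power of its shorter range \cite[Lemma 4]{HB1}. This handles the terms with $l_i,m_j>\cL$ for some $i\ne j$.

Call a variable long if it exceeds $\cL^{20}$. The terms with at most two long variables give the second error term, and they do not occur if every $I_i$ lies above $q\cL^{40}$.

In the remaining terms, either all the $m_j$ are long and all the $l_i$ are at most $\cL$, or the reverse holds. Suppose that we are in the first case and that some $l_i>1$. For $j\ne i$, the sum over $m_j$ then involves a nonprincipal character of modulus at most $\cL^2$, so it saves a factor $\cL$. The second case is similar.

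Only the terms $l_1l_2l_3=1$ and $m_1m_2m_3=1$ survive. They are equal, because Hilbert reciprocity gives $\prod_{p\mid d,\,p\nmid q}\psi_p=1$ on the support of $\Psi$.
\end{proof}

Take $q=E$, and let $\cL$ be a large power of $\log T$. For fixed $0<\epsilon\le1$ and large $T$, the lemma gives
\begin{equation}\label{eq:rho}
\sum_{|d_1|\le T^\epsilon,\ |d_2|,|d_3|\le T}\frac{\rho(\bd)}d\ll\epsilon(\log T)^3 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:equi}}
Consider the polytopes
$$\Pi_1=\{s\in\R_{\ge0}^4:s_1+s_2+s_3\le s_0\le1\},$$
$$\Pi_2=\{s\in\Pi_1:4s_i\le s_0+s_1+s_2+s_3\text{ for }i=1,2,3\}.$$
The slice $s_0=1$ of $\Pi_2$ is a simplex of volume $1/6$ with three corners of volume $1/36$ removed. So the two volumes are $1/24$ and $1/48$.

In each polytope, take the cubes of a grid of mesh $\epsilon$ that lie at distance at least $10\epsilon$ from the boundary. Let $\G_1$ consist of the $t$ for which $(\log H(t),\log|d_i|)/\log T$ lies in a cube of $\Pi_1$. Let $\G_2$ consist of the $t$ for which $(\log H(t),\log w_i)/\log T$ lies in a cube of $\Pi_2$. Put $\G=\G_1\cup\G_2$.

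\emph{Parts (a), (b) and (c).} If $d\le H(t)$, we use \eqref{eq:C}. Each $\bd$ and each range $H(t)\sim Y$ contribute
$$\ll\tau(k)^2\frac{\rho(\bd)}d\Big(\frac1k+\frac dY\Big)$$
to $\sum_{k\mid b}1/H(t)$. If $d>H(t)$, we use \eqref{eq:L} and \eqref{eq:sizes}. Each $\bw$ and each dyadic range of $H(t)$ and $\iota$ contribute
$$\ll\frac{\iota^{1/2}}w\Big(\frac1k+\frac{Y^2}{d^2}\Big).$$
Summing with \eqref{eq:rho} gives $\av1\ll1$. It also gives (b), with $\mathcal W=\{Z^{-1}\le d/H(t)\le Z\}$.

The $t$ with $d>H(t)$ and $\iota<1/\log T$ contribute $o(1)$. For the other $t$ with $d>H(t)$, we have $w\ll H(t)$ and $w_i^4\le\|n\|^2\asymp\iota^{-1/2}wH(t)$. Their vectors therefore lie within $o(1)$ of $\Pi_2$. So the rest of the complement of $\G$ maps into slabs of width $O(\epsilon)$ along the faces of $\Pi_1$ and $\Pi_2$. The same bounds then give (a).

By \eqref{eq:C} and \eqref{eq:L}, the $t\in\G$ with $k\mid b$ or $k\mid d_i$ contribute $O(\tau(k)^2(k^{-1}+T^{-\epsilon})(\log T)^C)$. As $R\le T^2$, this gives (c).

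\emph{Part (d).} Let $\theta_1$ be a small multiple of $\epsilon$, and let $\theta$ be much smaller still. Only $T^{o(1)}$ integers up to $T^C$ are composed of primes dividing $q$. By (c), we may therefore assume that $\phi$ is supported where the $q$-part of $b$ has a given value, at most $T^{\theta_1}$. Then $\phi$ and the bounded factors in $H$ are determined, in either parameterization, by sign conditions and by a projective class to a modulus $T^{O(\theta_1)}$. We treat one cube at a time, and count with $H(t)\le Y$ for $Y$ in the range of that cube.

\emph{A cube of $\Pi_1$.} Apply \eqref{eq:lattice} to the vectors $\bx$, with inclusion--exclusion at the primes dividing $d$. The $\phi$-weighted count for a given $\bd$ is
$$c_\bd Y+O\big(T^{O(\theta_1)}(Y/Y_\bd)^{1/2}\big),$$
where $Y_\bd$ is the least value of $H(t)$ on $\mathcal X_\bd$. The points $t=e_i,\infty$ do not occur, because $d$ is large. By Theorem \ref{thm:level}, at most $B^{1+o(1)}$ triples have $Y_\bd\le B$. The errors therefore sum to $O(YT^{-\epsilon/3})$.

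The pull-back of $dt^2/f(t)$ identifies $H$ with an anticanonical height on $\mathcal X_\bd\cong\bP^1$, whose local measures are the pull-backs of the $\nu_v$. The map to $t$ is four-to-one, both locally and globally. Peyre's theorem for $\bP^1$ \cite{Pe} thus gives
$$c_\bd=\frac18\Psi(\bd)\prod_{p\nmid q}\Big(1-\frac1{p^2}\Big)\prod_{p\mid d,\ p\nmid q}\frac{1+\psi_p}{p+1}.$$
Here $\Psi(\bd)$ is $4^{\#\Sigma}\prod_{p\mid q}(1-1/p)$ times the integral of $\phi\prod_{v\in\Sigma}d\nu_v$ over those $t$ for which $(c_i(t-e_i))_i$ has the class of $\bd$ in each $\mathcal H_v$.

Apply Lemma \ref{lem:sol} with $\cL=T^{\epsilon/50}$. The signs and $q$-parts of $\pm\bd$ take $4^{\#\Sigma}$ values, and the remaining parts are equidistributed modulo $8q$. So $\bd$ is equidistributed in $\prod_{v\in\Sigma}\mathcal H_v$, a group of order $16^{\#\Sigma}$. Each prime $p\nmid q$ contributes
$$\Big(1-\frac1{p^2}\Big)\Big(1-\frac1p\Big)^3\Big(1+\frac3{p+1}\Big)=\Big(1-\frac1p\Big)^4\nu_p(\Q_p).$$
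It follows that $\sum_{\pm\bd}c_\bd=\frac14(\epsilon\log T)^3\int\phi\,d\nu$, with an error that saves a power of $T$.

\emph{A cube of $\Pi_2$.} By \eqref{eq:L}, we may assume that $\iota\ge T^{-\theta_1}$. By \eqref{eq:sizes}, this also removes any overlap with $\G_1$. We count the primitive $n\in\Lambda_\bw$, computing $H$ as though the parts of the $n_i/w_i^2$ prime to $q$ were squarefree. We then impose that condition by M\"obius inversion.

Suppose that $j$ is prime to $q$ and that $j^2$ divides $\prod n_i/w_i^2$. Then the true height is at most $Y/j$, and $t$ determines $\bw$ and $j$ up to $T^{o(1)}$ choices. By Theorem \ref{thm:level}, the terms $j>T^{\theta_1}$ contribute $O(YT^{-\theta_1/2})$. For the rest, \eqref{eq:lattice} applies with error $T^{O(\theta_1)}(Yw)^{1/2}/\lambda_\bw$, where $\lambda_\bw\ll w$ is the length of a shortest vector of $\Lambda_\bw$.

Write that vector as $jn$ with $n$ primitive. Then $j=j_1j_2j_3$, where $j_i=w_i^2/\gcd(w_i^2,n_i)$. If $n$ corresponds to $t=e_i$ or $t=\infty$, then $\lambda_\bw\gg w^2/\max w_i^2$. Otherwise $\sqf(n_i)\ll\lambda_\bw j_i^2/(jw_i^2)$, and so $H(t)\ll\lambda_\bw^2/(jw)$. The pair $(t,j)$ determines $\bw$ up to $T^{o(1)}$ choices. Theorem \ref{thm:level} therefore gives
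$$\sum_{w_i\sim W_i}\lambda_\bw^{-1}\ll T^{o(1)}+\max W_i^2/W .$$
The total error is thus $YT^{O(\theta_1)}\big((W/Y)^{1/2}+\max(W_i^4/WY)^{1/2}\big)$. By the definition of $\Pi_2$, this is $O(YT^{-\epsilon/3})$.

To find the main term, let $\tilde w^2$ be the largest square dividing $b^3f(t)$. Then
$$H(t)=b^2|f(t)|^{1/2}H_\infty(t)/\tilde w,\qquad d\nu_p=|\tilde w|_p^{-1}\max(1,|t|_p)^{-2}|dt|_p.$$
Multiplying the area by the local densities of primitive vectors gives the main term $c_\bw Y$. Here $c_\bw$ is half the integral of $\phi$ against $\nu_\infty\prod_p(1-1/p)\nu_p$, taken over the $t$ with the given $\bw$. For a fixed $q$-part, $c_\bw$ is multiplicative in the rest of $\bw$, with factor $p^{-e}(1+O(1/p))$ at $p^e\|w_i$. Summing gives $\sum c_\bw=\frac12(\epsilon\log T)^3\int\phi\,d\nu$, again with a power saving.

Partial summation in $Y$ now proves (d), with $V=\frac14\cdot\frac1{24}+\frac12\cdot\frac1{48}+O(\epsilon)=\frac1{48}+O(\epsilon)$.\qed

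\section{Computations of the Picard group and Peyre's constant}\label{sec:pic}

\begin{prop}\label{prop:peyre}
If the prime $\ell\nmid E$ divides $\Delta$, then $c_Q=\frac1{48}\kappa_Q\fS_{Q,0}(1+O(1/\ell))$. Moreover
$$\fS_{Q,0}\gg L(1,\chi)^4\exp\Big(-C\sum_{p\mid\Delta}p^{-1/2}\Big),$$
and $\fS_{Q,M_0!}/\fS_{Q,0}\to1$ as $M_0\to\infty$, uniformly in $Q$.
\end{prop}

\begin{proof}
\emph{The Picard group.} The minimal desingularization $\tilde S$ is described in \cite[\S4]{Woo}. The function $t$ makes it a conic bundle. The central curves $\Gamma,\bar\Gamma$ of the two $D_4$ configurations are conjugate sections. The fibre above $e_i$ is $\Gamma_i+2L_i+\bar\Gamma_i$, and the fibre above $\infty$ is a pair of conjugate $(-1)$-curves. These are all the negative curves, since a negative curve is stable under the torus $\mathrm{SO}(Q)$.

The generic fibre has no rational point. Hence $\Pic(\tilde S)$ has the basis $\Gamma+\bar\Gamma,F,L_1,L_2,L_3$, where $F$ is a fibre. Taking intersection numbers shows that
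$$-K=\Gamma+\bar\Gamma+2F-L_1-L_2-L_3 .$$
The effective cone is generated by $\Gamma+\bar\Gamma$, the $L_i$ and the $F-2L_i$. Peyre's cone constant is therefore
$$\alpha=\frac1{4!}\int_0^\infty e^{-2s}(e^{s/2}-1)^3\,ds=\frac1{48}.$$
The $L$-function of the geometric Picard group is $\zeta(s)^5L(s,\chi)^4$.

\emph{The Tamagawa measure.} On the chart $v=1$, each local measure is $|dx\wedge du/2y|$ divided by the local height. Substitute $x=tQ$, and scale $(u,v)$ so that $Q(u,v)=R$. The image of this measure under $t$ is then $\kappa_pg_p\nu_p$ at a prime $p$, where $m=0$. At infinity it is $2\pi|\Delta|^{-1/2}g_\infty\nu_\infty$. So the Tamagawa measure of all the adelic points is $\kappa_Q\fS_{Q,0}$.

By \eqref{eq:g} and Hasse's bound for $y^2=f(t)$, we have, uniformly in $m$,
\begin{equation}\label{eq:local}
\Big(1-\frac1p\Big)^4\int g_p\,d\nu_p=\begin{cases}1+4\chi(p)/p+O(p^{-2}),&p\nmid\Delta,\\1+O(p^{-1/2}),&p\mid\Delta.\end{cases}
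\end{equation}
For $m=0$ each factor is positive, because the base point is smooth. For each $p$ it takes only finitely many values as $Q$ varies. This gives the lower bound for $\fS_{Q,0}$. Imposing $\gcd(u,v)\mid m$ lowers the factor at $p$ by $O((j+1)p^{-2j-2})$, where $j=v_p(m)$. This gives the last assertion.

\emph{The Brauer group.} The surface $S_Q$ is birational to the Ch\^atelet surface $Q(u,v)=f(t)$. Modulo constants, its Brauer group has order four, and the nontrivial classes are the $(\Delta,t-e_i)$; see \cite{CSS}. By orthogonality, $c_Q/\alpha$ is the sum of the Tamagawa integrals of the four associated characters. For a nontrivial class, the integral at $\ell$ is
$$\frac1\ell\sum_{t\bmod\ell}\Big(1\pm\Big(\frac{f(t)}\ell\Big)\Big)\Big(\frac{t-e_i}\ell\Big)+O(1/\ell)=O(1/\ell).$$
At every other place it is bounded by the total mass. This proves the formula for $c_Q$.
\end{proof}

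\section{Examples and lower bounds}

\subsection{The surfaces $y^2=x^3-xQ^2$}
In \cite[\S5]{Woo} it is shown that $N_Q(T)\gg T(\log T)^2$ for $Q=u^2+v^2$, and that $N_Q(T)\gg T$ for $Q=u^2+5v^2$. Theorem \ref{thm:main} says nothing about these two particular forms. For almost all forms, in its range of heights, it gives the lower bound
$$N_Q(T)\ge\frac{1-o(1)}{48}\,\omega_\infty\prod_p\Big(1-\frac1p\Big)^5\omega_p\cdot T(\log T)^4 .$$
Here the $\omega_v$ are the local densities, and $\omega_p=1+(5+4\chi(p))/p+1/p^2$ for $p\nmid2\Delta$.

\subsection{The surface $y^2=x^3-2xQ^2+Q^3$}
We prove Theorem \ref{thm:counter}, so $Q=u^2+v^2$. The cubic is $(t-1)(t^2+t-1)$, and its quadratic factor is irreducible over $\Q(i)$. The Picard rank is therefore $4$, by \cite[\S4]{Woo}.

For $\xi=m+ni\in\Z[i]$, put $\xi^*=m+(m+n)i$. Then
$$3|\xi\xi^*|^2-|\xi|^4-|\xi^*|^4=(m^2-mn-n^2)^2 .$$
Suppose that $\xi=\alpha_1\alpha_2\omega^2$ and $\xi^*=\beta_1\beta_2$ in $\Z[i]$, and let $\gamma\in\Z[i]$. Define
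$$u+iv=\gamma^2\alpha_1\bar\alpha_2\beta_1\bar\beta_2,\qquad j=|\gamma^2\alpha_1\alpha_2|^2,\qquad x=j(|\xi^*|^2-|\xi|^2).$$
Then $Q=j|\xi^*|^2$, and
$$x^3-2xQ^2+Q^3=j^3|\xi|^2(m^2-mn-n^2)^2 .$$
This is a nonzero square. We obtain a point of height $O(|\gamma\xi/\omega|^2)$.

Fix a large $p_0$, and let $P_0$ be the product of the primes up to $p_0$. Impose $\omega\equiv\alpha_1\equiv\beta_1\equiv\gamma\equiv1$ and $\xi\equiv i$ modulo $P_0$. Let $\omega,\alpha_1,\beta_1$ have squarefree, pairwise coprime norms in $[T^{1/2000},T^{1/1000}]$. Let $T^{1/4}\le|\xi|^2\le T^{1/2}$, and let $|\gamma|^2$ be at most a small constant times $T|\omega/\xi|^2$. The element $\xi$ runs over a coset of a lattice of index $P_0^2|\omega^2\alpha_1\beta_1|^2$. So the number of tuples is
$$\asymp_{p_0}T\log T\sum_{\omega,\alpha_1,\beta_1}|\omega\alpha_1\beta_1|^{-2}\asymp_{p_0}T(\log T)^4 .$$

Discard a tuple if $p^2$ divides $|\omega\alpha_1\alpha_2\beta_1\beta_2\gamma|^2$ for some prime $p$. Counting in residue classes shows that each $p\in(p_0,T^{1/100}]$ removes a proportion $O(p^{-2})$. The larger primes together remove a proportion $o(1)$, as one sees by ignoring the lattice condition. If $p_0$ is large, at least half of the tuples remain.

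For these tuples, $\gcd(m,n)=\gcd(u,v)=1$. The ratio $x/Q$ determines $\xi$ up to $O(1)$ choices, and hence also $\omega$ and $\alpha_1\alpha_2$. The prime factorization of $u+iv$ then determines the remaining variables. Thus we have found $\gg T(\log T)^4$ distinct points.\qed

\begin{remark}
These points lift to the double cover on which $-(t^2+t-1)$ is a square, so they form a thin set. This cover is unramified away from the singular points. The observation that such covers can produce Zariski dense exceptional sets on du Val del Pezzo surfaces is due to Gao \cite{Gao}.
\end{remark}

\end{document}
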